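\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\slack}{\mathrm{sl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sample}{\textsf{Sample}}
\newcommand{\Cover}{\textsf{Cover}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Query Complexity of Testing Edge Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palit, Pallavoor, Raskhodnikova, and Varma (SOSA 2027) gave an $O(\frac k\eps\log\frac1{\eps d})$-query tester for $k$-edge-connectedness of graphs of average degree $d$, and a matching lower bound for $k=1$ and $\eps$ polynomially small in $d$. We improve the upper bound to $O(\frac k\eps\log(1+\frac{k}{\eps d^2}))$. We show that the new bound is optimal for connectedness, and for every constant $k$, in the whole nontrivial range of $\eps$. For directed graphs, we show that it is optimal up to an absolute constant for every $k$, even with two-sided error, provided that $d\ge3k$ and $\eps d^2$ is polynomially small in $k$. For undirected graphs, the linear dependence on $k$ turns out to be unnecessary: the two-sided error complexity is $\min\{\sqrt k/\eps,\,k/(\eps d)^2\}$ up to a factor of $O(\log^2\frac1\eps)$.
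\end{abstract}

\section{Introduction}

A directed or undirected graph is \emph{$k$-edge-connected} (\emph{$k$-connected} for short) if at least $k$ edges leave every nonempty proper subset of its vertices. An $\eps$-tester has to tell such graphs from $m$-edge graphs that need at least $\eps m$ edge modifications to become $k$-connected. The problem goes back to Goldreich and Ron~\cite{GR02}. We study its query complexity as a function of all three parameters: $k$, $\eps$, and the average degree $d$.

\paragraph{The model.}
We use the adjacency lists model of~\cite{PPRV26}. The input is a simple graph, and the tester knows the number $n$ of vertices and the average degree $d$. It makes degree and neighbor queries, in both directions if the graph is directed. We assume throughout that $k\le d\le1/\eps$. If $d<k$, the tester can reject at once. If $\eps d>1$, it can replace $\eps$ by $1/d$, and for $\eps d\ge4$ it only needs to sample degrees~\cite[Appendix~B]{PPRV26}.

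\paragraph{State of the art.}
Palit, Pallavoor, Raskhodnikova, and Varma~\cite{PPRV26} gave a one-sided error tester with $O(\frac k\eps\log\frac1{\eps d})$ queries for directed and undirected graphs. For undirected connectedness, Levi, Pallavoor, Raskhodnikova, and Varma~\cite{LPRV22} had obtained $O(\min\{\frac1{(\eps d)^2},\frac1\eps\log\frac1{\eps d}\})$. Palit et al.\ matched this bound for $\eps=O(d^{-5})$. For general $k$, they proved an $\Omega(k/\eps)$ lower bound for one-sided error testers when $d\ge k+2$ and $\eps\le\frac1{32(d+1)^2}$.

\subsection{Our results}

Let
\[
Q_t=\frac t\eps\log\Big(1+\frac{t}{\eps d^2}\Big)\qquad\text{and}\qquad\Lambda=\log\frac2\eps .
\]
Our first result determines the complexity of testing connectedness. We give a one-sided error tester for $k$-connectedness with $O(Q_k)$ queries (Theorem~\ref{thm:tester}). We also prove a two-sided error lower bound of $\Omega(Q_k/k)$ for $d\ge k+2$ and $\eps d\le\frac1{100}$ (Theorem~\ref{thm:conn}). For $k=1$, the complexity is therefore
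\[
\Theta\Big(\frac1\eps\log\Big(1+\frac1{\eps d^2}\Big)\Big)
\]
for all integers $d\ge2$ and all $\eps\le\frac1{100d}$; for larger $\eps$, it is $O(1)$. In particular, the bound of~\cite{LPRV22} is not always optimal. At $\eps=1/(d^2\log d)$, it is $\frac1\eps\log d$, whereas the truth is $\frac1\eps\log\log d$.

Our second result extends the tight bound to all $k$ for directed graphs. If $d\ge3k$ and $\eps d^2\le(2k)^{-C}$, where $C$ is an absolute constant, then every tester makes $\Omega(Q_k)$ queries, even with two-sided error (Theorem~\ref{thm:dir-lb}).

Our third result shows that the same statement is false for undirected graphs. For $d\ge k+2$ and $\eps d\le\frac1{100}$, the two-sided error complexity is between
\[
\Omega\Big(\min\Big\{\frac{\sqrt k}{\eps},\frac{k}{(\eps d)^2}\Big\}\Big)
\qquad\text{and}\qquad
O\Big(\min\Big\{\frac{\sqrt k}{\eps},\frac{k}{(\eps d)^2}\Big\}\Lambda^2\Big)
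\]
(Theorems~\ref{thm:undir} and~\ref{thm:undir-lb}). With one-sided error, $O((k+\Lambda^3)/\eps)$ queries suffice, which matches the $\Omega(k/\eps)$ bound of~\cite{PPRV26} when $k\ge\Lambda^3$. Thus there are polynomial gaps between directed and undirected graphs and, for undirected graphs, between one-sided and two-sided error.

Some gaps remain for nonconstant $k$. We do not determine the logarithmic factors for undirected graphs in general, and our tight bound for directed graphs covers only the range stated above.

\subsection{Prior work}

Testers for connectedness and edge connectedness were developed in~\cite{GR02,PR02,YI10,OR11,BRY14,LPRV22}. Forster, Nanongkai, Saranurak, Yang, and Yingchareonthawornchai~\cite{FNSYY20} obtained a near-linear dependence on $k$ by means of a local cut algorithm.

Several of our tools come from earlier work. Our sampling scheme is a form of work investment~\cite{BRY14,LPRV22,PPRV26}. Lemma~\ref{lem:perm} isolates the coupling argument of~\cite{PPRV26}. Part~(a) of Lemma~\ref{lem:local} is a deterministic version of the query bound of~\cite{FNSYY20}, in the spirit of local flow algorithms~\cite{NSY19}. We use Karger's edge sampling~\cite{Kar99}, and our way of counting local cuts is related to local random contraction~\cite{GR02,NS23}. Hiding bits in edge swaps is standard in query lower bounds for minimum cut~\cite{ER18,BGMP20,CLLTWZ24}. Recursive constructions with decoy edges gave near-linear lower bounds for matching size~\cite{BRR24} and for acyclicity with outgoing queries only~\cite{CPW26}. Our recursion is different from these and loses only a constant factor.

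\subsection{Technical overview}

A graph that is far from $k$-connected has many disjoint small sets with fewer than $k$ outgoing edges. Suppose that such a set $S$ has $k-\gamma$ outgoing edges. If $S$ were known, we could detect the deficit by reading roughly a $\min\{1,k/\gamma^2\}$ fraction of its adjacency lists. The tester has to examine sets of total volume about $\gamma/\eps$, so the worst case is $\gamma=\sqrt k$. The difficulty is to locate $S$ cheaply. In an undirected graph, we cover $S$ by three sets, each found by a local search in a random subgraph of density $O(\Lambda/k)$. Each search that fails to complete the cover captures more than a third of the edges leaving $S$, and this cannot happen three times.

For directed graphs, we construct a \emph{lock}: a network of hidden on/off edges in which telling $k$ disjoint paths from no path requires reading a constant fraction of the edges. We start with parallel edges and repeatedly double the fraction that must be read. Each step routes the edges of several locks through constant-size mazes, where the paths of one lock serve as decoys for the next. Since decoys are shared, following one path costs much more than its share of the maze. We then use locks as the edges of a hard instance for $k=1$.

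\section{Preliminaries}

Logarithms are to base $2$. The letters $C$ and $c$ denote sufficiently large and sufficiently small positive absolute constants, which may differ between uses. We identify an undirected graph with the directed graph that has both orientations of each edge. We write $\deg(v)$ for the out-degree of $v$ and $\partial(S)$ for the number of edges leaving $S$. The \emph{volume} of $S$ is $\vol(S)=\sum_{v\in S}\deg(v)$, so $\vol(V)=nd$. The \emph{slack} of $S$ is $\slack(S)=k-\partial(S)$. A \emph{family} is a collection of disjoint nonempty proper subsets of $V$.

A graph with $m$ edges is \emph{$\eps$-far} if at least $\eps m$ edges must be inserted to make it $k$-connected. As in the characterization used in~\cite{OR11,PPRV26}, inserted edges may be parallel to existing ones; our lower bounds do not depend on this convention. An \emph{$\eps$-tester} accepts $k$-connected graphs and rejects $\eps$-far graphs, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a $k$-connected graph. We count only queries.

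\begin{fact}[{\cite{Fra92}}]\label{fact:frank}
The least number of insertions that make a directed graph $k$-connected equals the largest total slack of a family in the graph or in its reverse.
\end{fact}

A directed repair of an undirected graph yields an undirected repair when directions are forgotten. So in both settings, an $\eps$-far graph or its reverse has a family of total slack at least $\eps nd/2$. Conversely, a family of total slack at least $\eps nd$ certifies that the graph is $\eps$-far.

The next fact follows from Karger's bound on the number of small cuts and the Chernoff bound. The same union bound proves both versions.

\begin{fact}[{\cite{Kar99}}]\label{fact:karger}
Let $\eta,\zeta\in(0,1)$. In a $\kappa$-connected undirected multigraph on at most $s$ vertices, keep every edge (or every adjacency list entry) independently with probability $p\ge\min\{1,C\log(2s/\zeta)/(\eta^2\kappa)\}$. With probability at least $1-\zeta$, at least $(1-\eta)p\,\partial(X)$ kept edges (entries) leave every set $X$.
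\end{fact}

Our lower bounds are chains of reductions of the following kind.

\begin{definition}[Price]
An \emph{encoding} maps every string $x$ in some set to a random string. It has \emph{price} $h$ if there is a simulator with query access to $x$ such that the following holds for every $x$ and every adaptive randomized algorithm. The simulator answers the algorithm's queries with exactly the distribution given by the encoding of $x$, and it makes at most $\E[q]/h$ queries in expectation, where $q$ is the number of queries of the algorithm.
\end{definition}

Prices multiply under composition. If the symbols of a string are encoded independently, each with price $h$, then the whole encoding has price $h$: for the simulator of one symbol, the other simulators are part of the algorithm.

\begin{lemma}\label{lem:needle}
Let $J$ be a random set that contains each position with probability at most $1/h$. Suppose that an algorithm probes positions until it hits $J$ or gives up, and has no other information about $J$. If $q$ is the number of probes, then it hits $J$ with probability at most $2\E[q]/h$.
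\end{lemma}
\begin{proof}
With its coins fixed, the algorithm follows a fixed sequence of $t$ positions. It hits $J$ with probability at most $\min\{t,h\}/h$, while $\E[q]\ge\sum_{i=0}^{t-1}\max\{0,1-i/h\}\ge\min\{t,h\}/2$.
\end{proof}

\paragraph{Padding.}
In all lower bounds, $d$ is an integer, and $n$ is even and sufficiently large in terms of $k,d,\eps$. We construct graphs with a fixed degree sequence on $n_0$ vertices, where $k\le n_0\le n/2$. Their volume is at most $dn_0$ (with $d\ge k+2$) or at most $dn/4$ (with $d\ge3k$). We put a fixed $k$-connected graph on the other $n-n_0$ vertices and join the two parts by $k$ fixed bidirected edges. The number of edges of the added graph is chosen to make the average degree exactly $d$. This is possible because its own average degree then lies between $k+1$ and $2d$. Padding preserves $k$-connectedness and lowers the total slack of a family by at most $k$.

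\section{Lower bound for testing connectedness}

\begin{theorem}\label{thm:conn}
Let $\eps d\le\frac1{100}$, and let $d\ge k+2$ or $(k,d)=(1,2)$. Every $\eps$-tester for $k$-connectedness of undirected graphs of average degree $d$ makes $\Omega(Q_k/k)$ queries.
\end{theorem}

We represent a permutation $\pi$ of $[P]$ by the string of all values $\pi(i)$ and $\pi^{-1}(i)$. We call $\pi$ \emph{cyclic} if it has one cycle, and \emph{$\beta$-broken} if it has at least $\beta P$ cycles, all of length at least $4$.

\begin{lemma}\label{lem:perm}
Let $0<\beta\le1/8$ and $P\ge20\beta^{-6}$. An algorithm that distinguishes cyclic from $\beta$-broken permutations with probability $2/3$ makes $\Omega(\frac1\beta\log\frac1\beta)$ queries in expectation on some input.
\end{lemma}
\begin{proof}
Stop the algorithm after $q$ queries, where $q$ is $20$ times its largest expected cost. Its acceptance probabilities in the two cases still differ by more than $1/5$. We may assume that $q\le\beta^{-2}$. Let $L=\lfloor\log\frac1{2\beta}\rfloor\ge2$. The positive instance is a single cycle. The negative instance has $\ceil{\beta P}$ short cycles of length $2^j$, for a uniform $j\in\{2,\dots,L\}$, and one cycle on the remaining $P/3$ or more points. Both instances are labeled uniformly at random.

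Consider an ideal oracle that answers every query whose answer is not yet known with a random unseen label. It reveals disjoint paths, each started by a query to an unseen label. Couple it with either instance by giving the starting point of each path an independent uniform position in the cycle structure. These positions and $j$ are independent of the ideal run. The answers agree unless two starting positions are within distance $q$ on the same cycle, or a path with at least $2^j$ edges starts on a short cycle.

The first event has probability at most $q^3/P\le1/20$ in each instance. If the paths have $e_1,e_2,\dots$ edges, the second has probability at most
\[
\frac1{L-1}\sum_i\sum_{j:\,2^j\le e_i}2\beta\,2^j\le\frac{4\beta q}{L-1}.
\]
Hence $\frac15\le\frac1{10}+\frac{4\beta q}{L-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
For $(k,d)=(1,2)$, apply Lemma~\ref{lem:perm} with $P=n$ and $\beta=2\eps$ to the graph formed by the cycles of $\pi$. Otherwise, let
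\[
s=\min\Big\{d+1,\floor{\tfrac{k}{24\eps d}}\Big\}\ge k+3,\qquad \beta=\frac{3\eps ds}{k}\le\frac18,\qquad P=\floor{\frac n{2s}},\qquad r=\ceil{\frac k4}.
\]

\paragraph{Hard distributions.}
For each $i\in[P]$, take an $s$-clique with fixed adjacency lists. Divide it into a left and a right half, each with at least $\floor{s/2}\ge2r$ vertices. For each $i$, independently choose random distinct vertices $a_1,\dots,a_{2r}$ in the right half of clique $i$ and $b_1,\dots,b_{2r}$ in the left half of clique $\pi(i)$. Delete the edges $a_{2t-1}a_{2t}$ and $b_{2t-1}b_{2t}$ for $t\in[r]$. Put the edges $a_tb_t$, for $t\in[2r]$, in the freed list entries, which we call \emph{special}. Then pad the graph.

Each clique loses a matching. A cut that splits it into $a$ and $s-a\ge a$ vertices therefore has at least $a(s-a)-a\ge s-2\ge k$ edges. If $\pi$ is cyclic, a cut that splits no clique has at least $4r\ge k$ edges, so the graph is $k$-connected. If $\pi$ is $\beta$-broken, its cycles give a family of total slack at least $k\beta P-k\ge\eps nd$.

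\paragraph{Completing the proof.}
The simulator chooses the vertices $a_t,b_t$ itself and queries $\pi$ only when a special entry is read. Each entry of a half is special with probability $O(k/s^2)$. The choices in this half stay hidden until a special entry is read in it or in the half linked to it. By Lemma~\ref{lem:needle}, the encoding of $\pi$ by the graph has price $\Omega(s^2/k)$. Lemma~\ref{lem:perm} gives the lower bound
\[
\Omega\Big(\frac{s^2}{k}\cdot\frac1\beta\log\frac1\beta\Big)=\Omega\Big(\frac{s}{\eps d}\log\frac1\beta\Big).
\]
If $s=d+1$, then $1/\beta\ge\max\{8,\frac{k}{6\eps d^2}\}$, and the bound is $\Omega(Q_k/k)$. Otherwise, it is $\Omega(k/(\eps d)^2)$, which is also $\Omega(Q_k/k)$.
\end{proof}

\section{$k$-Connectedness Testers}

We will use that, for $1\le t\le k$,
\begin{equation}\label{eq:Q}
\frac t{\eps d}\le Q_t\le\min\Big\{\frac{t\Lambda}{\eps},\frac{2t^2}{(\eps d)^2}\Big\}.
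\end{equation}
It suffices to bound the expected number of queries of testers with error at most $1/10$. A worst-case bound follows by accepting once ten times that many queries have been made.

\subsection{Directed $k$-Connectedness Tester}

\begin{theorem}\label{thm:tester}
There is a one-sided error $\eps$-tester for $k$-connectedness of directed or undirected graphs that makes $O(Q_k)$ queries.
\end{theorem}

Our local search works on a directed graph $H$ formed by some of the outgoing list entries of $G$. To \emph{open} an entry is to learn whether it belongs to $H$ and, if so, its head and the degree of the head. The following lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Let $F\subseteq V$, $v\notin F$, $\theta\ge0$, and let $\rho\ge1$ be an integer. Call $X$ \emph{feasible} if $v\in X\subseteq V\setminus F$ and $\partial_H(X)+\vol(X)/\rho\le\theta$, where the volume is measured in $G$.
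\begin{enumerate}
\item[(a)] By opening at most $\theta\rho+1$ entries, one can find a feasible set $T$ all of whose entries have been opened, or determine that no set is feasible.
\item[(b)] By opening at most $(\theta+1)(\theta\rho+1)$ entries, one can also ensure that all of $T$ is reachable from $v$ in $H[T]$, and that no edge of $H$ goes from $T$ to $X\setminus T$ for any feasible $X\supseteq T$.
\end{enumerate}
\end{lemma}

All our testers begin with a \emph{degree check}: they sample $\ceil{Ck/(\eps d)}$ vertices and reject if one has in-degree or out-degree below $k$. This handles the first case of the next lemma.

\begin{lemma}\label{lem:family}
Let $G$ be $\eps$-far. Either at least $\frac{\eps nd}{8k}$ vertices have in-degree or out-degree below $k$, or $G$ or its reverse has a family $\cF$ of total slack at least $\eps nd/4$ in which every set $S$ satisfies
\[
\min_{v\in S}\deg(v)\ge k,\qquad \vol(S)\le\frac{16\,\slack(S)}{\eps},\qquad |S|\le\frac{16\,\slack(S)}{\eps d}.
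\]
Moreover, every nonempty subset $X$ of such a set with $\partial(X)<k$ has $k\le\vol(X)\le|X|^2$.
\end{lemma}
\begin{proof}
Start with a family of total slack at least $\eps nd/2$. If the first case fails, the sets violating any one of the three conditions have total slack at most $\frac{\eps nd}8$, $\frac{\eps nd}{16}$, and $\frac{\eps nd}{16}$, respectively. Remove them. For the last statement, $k|X|\le\vol(X)<|X|(|X|-1)+k$ because $G$ is simple. This implies $|X|>k$, and hence $\vol(X)\le|X|^2$.
\end{proof}

\begin{definition}[Procedure $\Sample(t)$]
Let $b_t=2^{13}\min\{t/\eps,\,t^2/(\eps d)^2\}$. Draw $\ceil{Ct/(\eps d)}$ uniform vertices. For each drawn vertex $v$ and each power of two $b\in[k,b_t]$, output the pair $(v,b)$ with probability $b^{-1/2}$ if $b\le d^2$, and with probability $\min\{1,\deg(v)/b\}$ otherwise.
\end{definition}

\begin{lemma}\label{lem:sample}
Let $1\le t\le k$. The expected sum of $b$ over the outputs of $\Sample(t)$ is $O(Q_t)$. If $b\in[k,b_t]$ is a power of two and $\vol(S)\le\min\{b,|S|^2\}$, then each draw outputs a pair $(v,b)$ with $v\in S$ with probability at least $\frac{\vol(S)}{bn}$.
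\end{lemma}
\begin{proof}
One draw contributes at most $\sum_{b\le b_t}\min\{\sqrt b,d\}$ to the expectation. This is $O(\frac t{\eps d})$ if $t\le\eps d^2$, and $O(d\log\frac{2t}{\eps d^2})$ otherwise. The second statement is immediate for $b>d^2$. For $b\le d^2$, it follows from $|S|/\sqrt b\ge\sqrt{\vol(S)/b}\ge\vol(S)/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tester}]
After the degree check, do the following on $G$ and on its reverse. For each output $(v,b)$ of $\Sample(k)$, apply Lemma~\ref{lem:local}(a) to the whole graph with $F=\emptyset$, $\theta=k$, and $\rho=\ceil{b/k}$. Reject if it finds a set $T\neq V$. If it finds $V$, the graph has been read completely, and we decide exactly. Otherwise, accept.

\emph{One-sided error.} Every feasible set has fewer than $k$ outgoing edges.

\emph{Rejection of far graphs.} Take $\cF$ from Lemma~\ref{lem:family}. For $S\in\cF$, let $b$ be the least power of two that is at least $k\,\vol(S)/\slack(S)$. Then $k\le\vol(S)\le b\le b_k$, and $S$ is feasible for every pair $(v,b)$ with $v\in S$. By Lemma~\ref{lem:sample}, each draw leads to rejection with probability at least $\sum_{S\in\cF}\frac{\slack(S)}{2kn}\ge\frac{\eps d}{8k}$. So the tester rejects with probability at least $9/10$.

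\emph{Query complexity.} A pair $(v,b)$ costs $O(b)$ queries. Apply Lemma~\ref{lem:sample} and~\eqref{eq:Q}.
\end{proof}

\subsection{Undirected $k$-Connectedness Tester}

\begin{theorem}\label{thm:undir}
For $k$-connectedness of undirected graphs, there is an $\eps$-tester that makes $O(\min\{\sqrt k/\eps,\,k/(\eps d)^2\}\Lambda^2)$ queries, and a one-sided error $\eps$-tester that makes $O((k+\Lambda^3)/\eps)$ queries.
\end{theorem}

For $k=O(\Lambda^2)$, both statements follow from Theorem~\ref{thm:tester} and~\eqref{eq:Q}. We therefore assume $k\ge C\Lambda^2$. Call a nonempty set $X$ \emph{$\kappa$-deficient} if $\partial(X)\le\kappa$. We first need a bound on the number of local cuts that does not depend on $n$.

\begin{lemma}\label{lem:count}
Let $s,\kappa\ge2$ and $C\log(s\kappa)/\kappa\le\lambda\le1$. Call $T$ \emph{solid} if $|T|\le s$, $G[T]$ is connected, and $T$ has no $\kappa$-deficient subset. For every vertex $v$,
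\[
\sum_{T\ni v,\ T\text{ solid}}e^{-6\lambda\partial(T)}\le1 .
\]
\end{lemma}
\begin{proof}
Call $Y$ a \emph{piece} if $|Y|\le s$, $\partial(Y)>\kappa$, and $G[Y]$ is $(\kappa/4)$-connected or a single vertex. Keep each edge with probability $1-e^{-\lambda}\ge\lambda/2$. By Fact~\ref{fact:karger}, a piece $Y$ becomes a connected component with probability at least $\frac12e^{-\lambda\partial(Y)}$. These events are disjoint for pieces containing a given vertex $u$. Hence
\begin{equation}\label{eq:pieces}
\sum_{Y\ni u}e^{-2\lambda\partial(Y)}\le2e^{-\lambda\kappa}\le\lambda .
\end{equation}

Split a solid set $T$ repeatedly along cuts with fewer than $\kappa/4$ edges. This yields pieces $Y_1,\dots,Y_r$ with at most $r\kappa/4$ edges between them, so $\partial(T)\ge\frac12\sum_i\partial(Y_i)$.

A \emph{piece tree} rooted at $u$ consists of a piece $Y\ni u$ and, for some of the edges leaving $Y$, a piece tree rooted at the outer endpoint. Its weight is the product of $e^{-3\lambda\partial(Y)}$ over its pieces. Every solid $T\ni v$ is the union of a piece tree rooted at $v$ of weight at least $e^{-6\lambda\partial(T)}$. We claim that the trees of depth at most $t$ with any given root have total weight at most $\lambda$. Indeed, by induction on $t$, the total is at most $\sum_{Y\ni u}e^{-3\lambda\partial(Y)}(1+\lambda)^{\partial(Y)}$, and~\eqref{eq:pieces} applies.
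\end{proof}

\begin{lemma}\label{lem:cover}
Let $k/2\le\kappa<k\le b\le2^{13}k/\eps$. There is an algorithm $\Cover(v,b,\kappa)$ that makes $O(b\Lambda^2/k)$ queries in expectation and outputs a set $U$ of volume $O(b)$. Suppose that $v$ lies in an inclusion-minimal $\kappa$-deficient set $S\ne V$ with $\vol(S)\le b$. Then, with probability at least $\frac1{100}$, the set $U$ contains a $\kappa$-deficient set other than $V$.
\end{lemma}
\begin{proof}
Let $K=C\Lambda\le\kappa$, $p=K/\kappa$, $\delta=1/20$, $\rho=\ceil{4b/(\delta K)}$, and $(\alpha_1,\alpha_2,\alpha_3)=(1,1+\delta,1+3\delta)$. Start with $U_0=\emptyset$ and $v_1=v$. Round $i=1,2,3$ proceeds as follows.
\begin{enumerate}
\item Let $H_i$ contain each list entry independently with probability $p$, sampled lazily.
\item Obtain $T_i$ by applying Lemma~\ref{lem:local}(b) to $H_i$ and $v_i$, with $F=U_{i-1}$ and $\theta=(\alpha_i+\delta/2)K$.
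\item Let $U_i=U_{i-1}\cup T_i$, and let $v_{i+1}$ be the head of a uniform edge of $H_i$ leaving $T_i$.
\end{enumerate}
Stop early if a step cannot be carried out or $v_{i+1}\in U_i$. Output the union $U$ of the sets found. Each $T_i$ has volume at most $\theta\rho\le100b$. We open $O(Kb)$ entries, and each requires queries only with probability $p$. This gives the query bound.

\emph{Good rounds.} Let $S_i=S\setminus U_{i-1}$. Call round $i$ \emph{ready} if $v_i\in S_i$ and $\partial(S_i)\le\alpha_i\kappa$. Round 1 is ready. For $A\subseteq X$, the number of edges between $A$ and $X\setminus A$ is
\begin{equation}\label{eq:between}
\tfrac12\big(\partial(A)+\partial(X\setminus A)-\partial(X)\big).
\end{equation}
By the minimality of $S$, the graph $G[S_i]$ in a ready round is therefore $0.4\kappa$-connected or a single vertex. Conditioned on the past, a ready round has the following properties with probability at least $0.9$.
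\begin{enumerate}
\item[(i)] $\partial_{H_i}(S_i)\le(\alpha_i+\delta/4)K$, so $S_i$ is feasible.
\item[(ii)] For each nonempty $A\subsetneq S_i$, at least $K/4$ edges of $H_i$ go from $A$ to $S_i\setminus A$.
\item[(iii)] Every solid $T\ni v_i$, with $s=100b$, has $\partial_{H_i}(T)\ge(1-\delta/4)p\,\partial(T)$.
\end{enumerate}
Property (i) follows from the Chernoff bound. Property (ii) follows from Fact~\ref{fact:karger}, since $\log b=O(\Lambda)$. A given set $T$ violates (iii) with probability at most $e^{-7\lambda\partial(T)}$, where $\lambda=\delta^2p/224$. By Lemma~\ref{lem:count}, these probabilities sum to at most $e^{-\lambda\kappa}$.

\emph{Progress.} Consider a ready round with (i)--(iii). If $U_i$ contains a $\kappa$-deficient set, we are done, because $U_i=V$ implies $U_i\supseteq S$. Suppose it does not. Then $S_i\not\subseteq T_i$. Also $T_i\not\subseteq S_i$, by (i), (ii), and Lemma~\ref{lem:local}(b). The set $T_i$ is solid, so (iii) gives $\partial(T_i)\le(\alpha_i+\delta)\kappa\le1.2\kappa$. By~\eqref{eq:between},
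\begin{equation}\label{eq:capture}
\text{more than $0.4\kappa$ edges join $T_i\cap S$ to $T_i\setminus S$.}
\end{equation}
For $i\le2$, posimodularity of the cut function gives
\[
\partial(S_{i+1})\le\partial(S_i)+\partial(T_i)-\partial(T_i\setminus S_i)\le(2\alpha_i+\delta-1)\kappa=\alpha_{i+1}\kappa .
\]
By (ii), $v_{i+1}\in S_{i+1}$ with probability at least $\frac{K/4}{1.2K}>\frac15$, and then round $i+1$ is ready.

The sets $T_i$ are disjoint and $\partial(S)\le\kappa$, so~\eqref{eq:capture} cannot hold in all three rounds. The success probability is thus at least $0.9^3/25>\frac1{100}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undir}]
After the degree check, do the following for every power of two $\gamma\in[1,k/2]$ and every output $(v,b)$ of $\Sample(\gamma)$.
\begin{enumerate}
\item Compute $U=\Cover(v,b,k-\gamma)$.
\item Query each list entry of $U$ independently with probability $p_\gamma=\min\{1,Ck\Lambda/\gamma^2\}$.
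\item \emph{Flag} $U$ if, for some nonempty $X\subseteq U$ with $X\ne V$, at most $p_\gamma(k-\gamma/2)$ of these entries leave $X$.
\end{enumerate}
The two-sided error tester rejects at the first flag. The one-sided error tester stops at the first flag and reads all lists of $U$. It rejects if they show a nonempty proper subset of $V$ with fewer than $k$ outgoing edges. In all other cases, the testers accept.

\emph{False flags.} Suppose that all nonempty $X\subseteq U$ other than $V$ have $\partial(X)\ge k$. Then contracting $V\setminus U$ gives a $k$-connected multigraph on $O(b)$ vertices. By Fact~\ref{fact:karger} with $\eta=\gamma/(4k)$, the set $U$ is flagged with probability at most $c\eps^2$. There are $O(\Lambda/\eps)$ pairs $(v,b)$ in total, so a false flag occurs with probability at most $1/20$.

\emph{Rejection of far graphs.} Take $\cF$ from Lemma~\ref{lem:family}. For $S\in\cF$, let $\gamma_S\ge\slack(S)/4$ be the largest power of two that is at most $\min\{\slack(S),k/2\}$. Let $S'$ be a minimal $(k-\gamma_S)$-deficient subset of $S$. The least power of two $b\ge\vol(S')$ lies in $[k,b_{\gamma_S}]$. By Lemma~\ref{lem:sample}, each draw of $\Sample(\gamma_S)$ outputs $(v,b)$ with $v\in S'$ with probability at least $\frac1{2n}$. In that case, $U$ contains a $(k-\gamma_S)$-deficient set other than $V$ with probability at least $\frac1{100}$. Such a set causes a flag with probability at least $\frac12$, by Chebyshev's inequality.

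The draws are independent, and their probabilities of causing a flag sum to at least
\[
\sum_{S\in\cF}\frac{C\gamma_S}{\eps d}\cdot\frac1{400n}\ge\frac{C}{6400}.
\]
So a flag occurs with probability at least $19/20$, and both testers reject with probability at least $9/10$.

\emph{Query complexity.} The draws and the degree check cost $O(\frac{k}{\eps d})$ queries. By Lemmas~\ref{lem:sample} and~\ref{lem:cover}, the expected remaining cost of the two-sided error tester is
\[
O\Big(\sum_\gamma Q_\gamma\Big(\frac{\Lambda^2}{k}+\min\Big\{1,\frac{k\Lambda}{\gamma^2}\Big\}\Big)\Big).
\]
By~\eqref{eq:Q}, this is both $O((\Lambda^3+\sqrt{k\Lambda^3})/\eps)$ and $O(k\Lambda^2/(\eps d)^2)$. The first expression is $O(\sqrt k\Lambda^2/\eps)$, as $k\ge\Lambda^2$. It is also $O((k+\Lambda^3)/\eps)$, and the one-sided error tester makes only $O(k/\eps)$ additional queries.
\end{proof}

\section{Two-sided error lower bounds for $k$-connectedness testing}

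\subsection{Undirected graphs}

\begin{theorem}\label{thm:undir-lb}
Let $d\ge k+2$ and $\eps d\le\frac1{100}$. Every $\eps$-tester for $k$-connectedness of undirected graphs of average degree $d$ makes $\Omega(\min\{\sqrt k/\eps,\,k/(\eps d)^2\})$ queries.
\end{theorem}
\begin{proof}
For $k<100$, this follows from Theorem~\ref{thm:conn}. Otherwise, let $w=\ceil{k/2}$ and
\[
s=\min\Big\{d,\floor{\tfrac k{50\eps d}}\Big\}\ge k+2,\qquad g=\ceil{\max\{\sqrt k,5\eps ds\}}\le\frac w4,\qquad J=\floor{\frac g{5\eps ds}}\ge1 .
\]

\paragraph{Graph primitives.}
A string $x$ indexed by the $M=\binom s2$ pairs in $[s]$ defines a \emph{block} on the vertices $u,u'$ for $u\in[s]$. It has the edges $uv,u'v'$ if $x_{uv}=0$, and the edges $uv',u'v$ otherwise. Each list entry depends on one bit.

If $x$ has weight $w$, the block is $k$-connected. Indeed, if one side of a cut contains both copies of some but not all $u\in[s]$, then the cut has at least $s-1$ edges. Otherwise, one side is $\{u:u\notin Y\}\cup\{u':u\in Y\}$ for some $Y\subseteq[s]$. This cut has $2w\ge k$ edges if $Y\in\{\emptyset,[s]\}$, and at least $2(s-1-w)\ge k$ edges if not. If instead $x$ has weight $w-g$, the unprimed vertices form a set of slack at least $g$.

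\paragraph{Hard distributions.}
Take $J$ independent uniform strings of weight $w$. In the negative case, replace the one with a uniform index $j$ by a uniform string of weight $w-g$. Take $\floor{n/(4sJ)}$ copies of the block of each string. Arrange all blocks in a row, join the primed parts of consecutive blocks by $k$ fixed edges, and pad. Positive instances are $k$-connected. Negative instances have a family of total slack at least $g\floor{n/(4sJ)}-k\ge\eps nd$.

\paragraph{Query lower bound.}
We show that $t=\floor{cMk/g^2}\le cM$ queries distinguish the two distributions of one string with advantage at most $1/10$. By symmetry, we may read the bits in order. Stop once $w/2$ ones have been seen; for weight $w$, this happens with probability at most $2t/M$. Until then, the conditional probabilities that the next bit is one lie in $[\frac w{4M},\frac12]$ and differ by at most $2g/M$. Each bit thus contributes $O(g^2/(kM))$ to the Kullback--Leibler divergence, and the claim follows from Pinsker's inequality.

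On positive instances, a $q$-query tester reads more than $t$ bits of string $j$ with probability at most $\frac q{J(t+1)}$. So its advantage is at most $\frac1{10}+\frac q{J(t+1)}$. Hence $q=\Omega(Js^2k/g^2)=\Omega(\frac{k}{\eps d}\cdot\frac sg)$. Finally, $s/g=\Omega(\min\{d/\sqrt k,\,1/(\eps d)\})$.
\end{proof}

\subsection{Directed graphs}

\begin{theorem}\label{thm:dir-lb}
There is an absolute constant $C$ such that the following holds. If $d\ge3k$ and $\eps d^2\le(2k)^{-C}$, then every $\eps$-tester for $k$-connectedness of directed graphs of average degree $d$ makes $\Omega(Q_k)$ queries.
\end{theorem}

A \emph{network} is a fixed directed multigraph. Its edges are called \emph{switches}, and each is either on or off. Paths in a network use only switches that are on.

\begin{definition}[Lock]
A \emph{lock} is a network with a source and a sink, together with an encoding of one bit $\sigma$ by the states of its switches. If $\sigma=1$, there are always $k$ edge-disjoint paths from the source to the sink. If $\sigma=0$, there is never such a path.
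\end{definition}

\begin{lemma}\label{lem:lock}
For all $k$ and $d$, there is a lock with $N$ switches and price $\Omega(N)$, where $d\le N\le d\,(2k)^{O(1)}$.
\end{lemma}

We need three primitives to prove this lemma.

\paragraph{Matchings as networks.}
Consider vertices that carry $P$ outgoing and $P$ incoming \emph{ports} in total. A perfect matching between the two kinds of ports defines a directed graph. We represent it by the string that gives the partner of each port. To turn it into a network, add $D$ \emph{middle} vertices. For each port and each middle vertex, add a switch between the port's vertex and the middle vertex, oriented according to the port. Assign uniformly random distinct middle vertices $w_e$ to the matched pairs $e$. For each $e$, turn on the two switches between its ports and $w_e$, and leave all other switches off. This subdivides each edge of the directed graph.

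\begin{lemma}\label{lem:matrix}
If $D\ge CP^3$, this encoding has price $D/14$.
\end{lemma}
\begin{proof}
The simulator keeps a set of \emph{resolved} pairs $e$, for which $w_e$ is fixed. For every other port $u$, it keeps the set $A_u$ of middle vertices for which it has answered ``off''. It resolves the pair of $u$ when it answers ``on'' or when $|A_u|$ reaches $D/4$.

For an unresolved pair $e=\{u,u'\}$, let $I_e$ consist of the middle vertices outside $A_u\cup A_{u'}$ that no resolved pair uses. Then $|I_e|\ge0.45D$. Given the matching and the simulator's state, the unresolved $w_e$ are independent uniform elements of the sets $I_e$, conditioned on being distinct. This condition has probability $1-O(P^2/D)$, even given the value of one $w_e$. Hence $\Pr[w_e=w]=(1\pm O(P^2/D))/|I_e|$ for $w\in I_e$.

On a query to the switch of an unresolved port $u\in e$ and a middle vertex $w$, the simulator answers ``off'' with probability $1-3/D$, without consulting the matching. Otherwise, it must answer ``on'' with probability $\frac D3\Pr[w_e=w]$. When $|A_u|$ reaches $D/4$, it must sample $w_e$. Call these two tasks \emph{events}. There are at most $(3+4)\E[q]/D$ events in expectation.

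In an event, the simulator queries the partner of $u$ and so learns $I_e$. Consider the approximate distribution of the outcome obtained by treating $w_e$ as uniform in $I_e$. Since $\frac D{3|I_e|}\le\frac34$ and $D\ge CP^3$, each outcome has true probability at least $1-1/P$ times its approximate probability. The simulator uses the approximate distribution with probability $1-1/P$. With probability $1/P$, it reads the whole matching using $P$ queries and samples from the residual distribution. The simulation is exact, and each event costs at most two queries in expectation.
\end{proof}

\paragraph{Mazes.}
Let $\ell$ be a multiple of $3$, and let $B=\ell^4$ and $R=8000\ell$. A \emph{wire} is an element of $\mathbb Z_{2\ell}\times[B]$, and its first coordinate is its \emph{floor}. A \emph{maze} has a vertex $(\omega,i)$ for every wire $\omega$ and every layer $i\in\{0,\dots,\ell\}$. For $i\in[\ell]$, it has the \emph{true} edges from $(\omega,i-1)$ to $(\omega,i)$. For every $i\in[\ell]$ and every floor $z$, it also has an independent uniform perfect matching of \emph{decoy} edges from floor $z$ in layer $i-1$ to floor $z-1$ in layer $i$.

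In layers $0$ and $\ell$, vertices are named by their wires. In every other layer, the names are permuted uniformly at random. Each vertex numbers its two outgoing ports at random, and likewise its two incoming ports. A query to a port \emph{reveals} its edge by returning the port at the other end. The following lemma is proved in Appendix~\ref{app:maze}.

\begin{lemma}\label{lem:maze}
If $\ell$ is sufficiently large, an algorithm with at most $R$ queries reveals all true edges of some wire with probability at most $1/R$.
\end{lemma}

From now on, $\ell$ is such an absolute constant.

\paragraph{Vaults.}
The $W=\ell B$ wires on floors $1,\dots,\ell$ are called \emph{cells}. Let $y\in\{0,1\}^W$, regarded as a single symbol. Give the edges of a maze uniform signs in $\mathbb F_2$, subject to the signs of the true edges of each cell $\omega$ summing to $y_\omega$. Replace each vertex $u$ by two copies $u^0,u^1$. Replace each edge $(u,v)$ of sign $a$ by the two edges $(u^t,v^{t+a})$, $t\in\mathbb F_2$.

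The copies of a cell's vertex in layer $0$ are its \emph{inputs}, and those in layer $\ell$ are its \emph{outputs}. True edges lead from input $t$ of cell $\omega$ to its output $t+y_\omega$. A path that uses decoys descends between $1$ and $\ell$ floors. Therefore,
\begin{equation}\label{eq:down}
\text{every other cell output reachable from an input lies on a lower floor.}
\end{equation}

This encoding of $y$ has price $R/2$. Indeed, the simulator samples the maze and gives uniform signs to newly revealed edges. It needs $y$ only when all true edges of some wire have been revealed. By Lemma~\ref{lem:maze}, this has probability at most $\Pr[q>R]+\Pr[q\ge1]/R\le2\E[q]/R$.

The doubled maze has $P_0=8\ell^2B$ edges. A \emph{vault} is the network obtained from it by Lemma~\ref{lem:matrix}, with a constant number $D_0$ of middle vertices. It has $2P_0D_0$ switches and encodes $y$ with price $RD_0/28$.

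\begin{proof}[Proof of Lemma~\ref{lem:lock}]
From a lock with $N$ switches and price $h$, where $B$ divides $N$, we build a lock with $N'$ switches and price $h'$ such that
\begin{equation}\label{eq:rec}
N'=32\ell^2D_0N\qquad\text{and}\qquad\frac{N'}{h'}\le\frac12\cdot\frac Nh+O(1).
\end{equation}
This suffices. Start with $kB$ parallel switches, all in state $\sigma$, which form a lock of price $1$. After $\ceil{\log(kB)}$ steps, we have $N/h=O(1)$ and $N\le(2k)^{O(1)}$. Then continue until $N\ge d$.

\emph{Construction.} Put $\ell$ copies of the lock in series, identifying the sink of copy $z$ with the source of copy $z+1$. A uniformly chosen copy encodes $\sigma$, and the others encode $1$. By Lemma~\ref{lem:needle}, this encoding of $\sigma$ has price $\ell h/2$. Call its $\ell N$ switches \emph{old}. Take $\Gamma=2N/B$ vaults. Together they have $2N$ cells on each floor $z$, and we assign two of these to each old switch of copy $z$.

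\begin{claim}\label{clm:expand}
Let $\phi=1/(4W^2)$. The cells can be assigned so that any $g\le\phi\Gamma$ vaults contain both cells of at most $2g$ old switches.
\end{claim}
\begin{proof}
Use an independent uniform assignment on each floor. There are $W\Gamma/2$ old switches, so the probability of failure for a given $g\ge1$ is at most
\[
\binom\Gamma g\binom{W\Gamma/2}{2g}\Big(\frac g\Gamma\Big)^{4g}\le\Big(\frac{e^3W^2g}{16\,\Gamma}\Big)^g\le3^{-g}.
\]
These probabilities sum to less than $1$.
\end{proof}

Fix such an assignment. Remove every old switch $(u,v)$ and connect its two cells in its place. That is, identify $u$ with input $0$ of the first cell, output $t$ of the first cell with input $t$ of the second for both $t$, and output $1$ of the second cell with $v$. Store in the two cells uniform bits whose sum is the state of the old switch. The new network has $N'=2P_0D_0\Gamma=32\ell^2D_0N$ switches.

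\emph{Correctness.} True edges lead from $u$ to $v$ through these two cells exactly when the old switch is on. Different old switches use different cells. So for $\sigma=1$, there are $k$ edge-disjoint paths. For $\sigma=0$, let copy $z$ encode $0$. By~\eqref{eq:down}, crossing a vault with a decoy edge leads to an earlier copy or to a dead end. Hence a path can advance in copy $z$ only from its source and along true edges, and it cannot reach the sink of that copy.

\emph{Price.} The simulators of the vaults read the contents of $g$ vaults, where $\E[g]\le28\E[q]/(RD_0)$. We generate these contents lazily. For each old switch, the first of its two bits to be requested is uniform, and only the second requires reading the switch. By Claim~\ref{clm:expand}, at most $2g$ old switches are read as long as $g\le\phi\Gamma$. During this period, $\sigma$ is read with probability at most $4\E[g]/(\ell h)$. Moreover, $\Pr[g>\phi\Gamma]\le\E[g]/(\phi\Gamma)$. So we can take
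\[
\frac{N'}{h'}=N'\cdot\frac{28}{RD_0}\Big(\frac4{\ell h}+\frac1{\phi\Gamma}\Big)=\frac{3584\,\ell}{R}\cdot\frac Nh+\frac{56P_0}{R\phi},
\]
which proves~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir-lb}]
Take the lock of Lemma~\ref{lem:lock}. Let $\xi=k/(\eps d^2)\ge(2k)^C$ and
\[
\beta=\xi^{-1/40},\qquad P=\ceil{20\beta^{-6}},\qquad D=\floor{\frac{c\,k\beta}{\eps dN}}.
\]
For large $C$, we have $\beta\le1/8$ and $D\ge\xi^{1/2}$, while $P^3=O(\xi^{18/40})$. So Lemmas~\ref{lem:perm} and~\ref{lem:matrix} apply.

\paragraph{The outer network.}
Encode the edges $(i,\pi(i))$ of a permutation $\pi$ of $[P]$ as in Lemma~\ref{lem:matrix}, with $D$ middle vertices. Add a \emph{root}. From each middle vertex $w$, add a path of $P$ switches to the root, whose $i$-th switch is on exactly when the switch $(i,w)$ is off. Add switches that are always on from the internal vertices of this path to $w$, and from vertex $1$ to the root. This \emph{outer network} has $O(PD)$ switches and encodes $\pi$ with price $D/14$.

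The path from $w$ to the root is entirely on exactly when $w$ is unused. So if $\pi$ is cyclic, every vertex reaches the root. If $\pi$ is $\beta$-broken, at least $\beta P/2$ of its cycles avoid vertex $1$. The sets reachable from these cycles are disjoint and avoid the root.

\paragraph{Hard distributions.}
Replace each vertex of the outer network by a \emph{hub}, which is a complete directed graph on $d+1$ vertices. Replace each outer switch $(u,v)$ by an independent lock that encodes its state. Add edges from all vertices of the hub of $u$ to the source of the lock, and from its sink to all vertices of the hub of $v$.

Next, replace each switch $e=(a,a')$ of this lock by four new vertices $e_1,\dots,e_4$ and the fixed edges $(a,e_1)$ and $(e_2,a')$. Add $(e_1,e_2)$ and $(e_3,e_4)$ if $e$ is on, and $(e_1,e_4)$ and $(e_3,e_2)$ if it is off. Give every vertex of the lock, including the new ones, edges to all vertices of the hub of $u$. Finally, add edges from all vertices of the root hub to all vertices outside it.

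Exactly four list entries depend on the state of $e$. They lie in the outgoing lists of $e_1,e_3$ and the incoming lists of $e_2,e_4$. These lists have length $d+2$, and we order them uniformly at random.

The resulting graph is simple, with $n_1=O(PDN)$ vertices (since $N\ge d$) and $O(dn_1)$ edges. Take $\Theta(n/n_1)$ identical copies that share the root hub, with at most $n/2$ vertices and $dn/4$ edges in total. Then pad.

\paragraph{Positive and negative instances.}
Let $\pi$ be cyclic, and let $X$ be a nonempty proper vertex set of the graph before padding. At least $d$ edges leave $X$ if it splits a hub, contains the root hub, or contains a lock vertex but not the hub at the tail of that lock. Otherwise, $X$ contains a hub and is disjoint from the root hub. Some outer switch that is on then leads from a hub in $X$ to a hub outside $X$. Its lock provides $k$ edge-disjoint paths between these hubs. So the graph is $k$-connected.

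Let $\pi$ be $\beta$-broken. In each copy, the sets reachable from the hubs of the cycles that avoid vertex $1$ are disjoint and have no outgoing edges. After padding, their total slack is $\Omega(k\beta Pn/n_1)=\Omega(k\beta n/(DN))$. This is at least $\eps nd$ by the choice of $D$.

\paragraph{Completing the proof.}
In a randomly ordered list, reading the other entries only rules out their positions. So by Lemma~\ref{lem:needle}, the graph encodes the switches of the locks with price $\Omega(d)$. The locks encode the outer switches with price $\Omega(N)$, and the outer switches encode $\pi$ with price $\Omega(D)$. By Lemma~\ref{lem:perm}, every tester makes
\[
\Omega\Big(dND\cdot\frac1\beta\log\frac1\beta\Big)=\Omega\Big(\frac k\eps\log\xi\Big)=\Omega(Q_k)
\]
queries.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

For a set $O$ of opened entries, let $f_O(X)$ be the value of $\partial_H(X)+\vol(X)/\rho$ when only entries in $O$ are counted. This function is submodular, its values are multiples of $1/\rho$, and it never exceeds the true value. For $v\in A\subseteq V\setminus F$, let
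\[
\mu(A,O)=\min\{f_O(X):A\subseteq X\subseteq V\setminus F\}.
\]
By submodularity, there is a minimizer $X^*$ contained in all minimizers. All of $X^*$ is reachable from $A$ in $H[X^*]$ along opened entries, since the reachable part has no larger value.

The procedure $\textsf{Grow}(A,O)$ repeats the following step. If $\mu(A,O)>\theta$, it \emph{fails}; in this case, no feasible set contains $A$. If not, and all entries of $X^*$ are in $O$, it returns $X^*$, which is feasible. Otherwise, it opens an entry of $X^*$ outside $O$ and adds it to $O$.

Adding this entry raises the value of every minimizer by at least $1/\rho$, and all other sets already have value at least $\mu+1/\rho$. So $\mu$ rises by at least $1/\rho$, and the invariant $\mu(A,O)\ge|O|/\rho$ is preserved. Enlarging $A$ also preserves it. An entry is added only when $\mu\le\theta$, so $|O|\le\theta\rho+1$ at all times. Running $\textsf{Grow}(\{v\},\emptyset)$ proves (a).

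For (b), start with the resulting $T$ and $O$. While an edge of $H$ goes from $T$ to a vertex $u\notin T\cup F$ that has not been tried, run $\textsf{Grow}(T\cup\{u\},O)$. If it succeeds, replace $T$ and $O$ by the new sets. If it fails, restore $O$. The final $T$ has the required properties. A vertex whose attempt failed never joins $T$, so it is the head of an edge of $H$ leaving the final $T$. Hence there are at most $\theta$ failures. Each failure opens at most $\theta\rho+1$ entries, and so do all successful runs together.\qed

\section{Proof of Lemma~\ref{lem:maze}}\label{app:maze}

We may assume that the algorithm is deterministic. Let $M=2\ell B$ be the number of wires. A vertex is \emph{touched} if it is incident to a revealed edge.

\paragraph{The revealed edges form a forest.}
Suppose that the algorithm is told everything except the decoy matchings. The other end of a newly revealed decoy edge is still uniform among at least $B-R$ vertices. At most $2R$ of them lie on wires with a previously touched vertex. So, except with probability $2R^2/(B-R)=O(\ell^{-2})$, every decoy edge leads to a new wire. In that case, the revealed edges form a forest when directions are ignored.

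At most $2R$ vertices are touched. Hence some layer $i\in[1,\ell/3]$ and some layer $j\in[2\ell/3,\ell-1]$ each have at most $a=6R/\ell=48000$ touched vertices. For fixed $i$ and $j$, let $\mathcal E$ be the event that this holds, the revealed edges form a forest, and revealed true edges form a path from layer $i$ to layer $j$. It remains to bound $\Pr[\mathcal E]$.

\paragraph{The idealized process.}
Answer all queries about edges between layers $i$ and $j$ from a second, independent maze with the same sets of names. Write $\Pr'$ for probabilities in this process. We claim that
\[
\Pr[\mathcal E]\le M^{2a}\,{\Pr}'[\mathcal E].
\]
A \emph{record} is a transcript together with the wires of all touched vertices. In the real process, the probability of a record is a product of factors for the names in each layer, the decoy matchings, and the port numbers. In the idealized process, consider the event that the same record occurs, with both mazes giving the recorded wires to the touched vertices of layers $i$ and $j$. Its probability is the same product, except that the factors for the names in layers $i$ and $j$ appear twice. For a record in $\mathcal E$, each of these two factors is at least $M^{-a}$. Summing over such records proves the claim.

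\paragraph{True edges are hidden in the idealized process.}
Condition on a transcript in which layers $i$ and $j$ have at most $a$ touched vertices each and the revealed edges between them form a forest $\Phi$ with $t$ trees. For the second maze, this means conditioning on containing $\Phi$ with the given names and port numbers. Call a coloring of the edges of $\Phi$ by ``true'' and ``decoy'' \emph{admissible} if edges with a common tail or a common head have different colors.

Fix an admissible coloring with $u$ decoys. To assign wires to the vertices of $\Phi$, we choose one wire for each tree and then one wire on a prescribed floor for each decoy. There are between $(M-2R)^t(B-2R)^u$ and $M^tB^u$ valid assignments. For each of them, the decoy edges are present with probability between $B^{-u}$ and $(B-R)^{-u}$. The factors for names and port numbers do not depend on the coloring. Since $R^2/B=o(1)$, the conditional probabilities of any two admissible colorings are within a factor of $2$ for large $\ell$.

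Flipping all colors between two consecutive layers preserves admissibility. So a given directed path from layer $i$ to layer $j$ is entirely true in a $2^{-(j-i)}\le2^{-\ell/3}$ fraction of the admissible colorings. The forest has at most $a^2$ such paths, and therefore $\Pr'[\mathcal E]\le2a^22^{-\ell/3}$.

\paragraph{Completing the proof.}
By a union bound over $i$ and $j$, the algorithm succeeds with probability at most
\[
O(\ell^{-2})+\ell^2\cdot M^{2a}\cdot2a^2\,2^{-\ell/3}.
\]
Since $M=2\ell^5$ and $a$ is a constant, this is less than $1/R$ for large $\ell$.\qed

\end{document}
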